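\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\al{\alpha}
\def\e{\varepsilon}
\def\de{\delta}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\cT{{\mathcal T}}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\We{W_{\rm e}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Diagonals of operators and a greedy choice of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of M\"uller and Tomilov that a sequence in the interior of the essential numerical range of an operator tuple is a diagonal of the tuple whenever its distances to the boundary are not summable. Each basis vector is chosen so as to nearly maximize one fixed norm, and completeness follows from Bessel's inequality. The same rule proves their extensions of the theorems of Stout and Bourin.
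\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite-dimensional separable complex Hilbert space, and let $T$ be a bounded operator on $H$. Every orthonormal basis $(u_k)_{k=1}^\infty$ of $H$ determines a \emph{diagonal} $(\langle Tu_k,u_k\rangle)_{k=1}^\infty$ of $T$, and one would like to know which sequences belong to the set $\cD(T)$ of all diagonals. The question makes equal sense for a tuple of operators, with one basis serving all of them. It is often easy to realize prescribed entries on an orthonormal \emph{sequence}. The difficulty is to make that sequence complete.

We first recall some earlier work. Stout \cite{Stout81} proved that if $0$ lies in the essential numerical range $\We(T)$, then every non-summable sequence of positive numbers dominates a diagonal of $T$. Fan \cite{Fan84} studied zero diagonals. Herrero \cite{Herrero91} showed that a sequence in $\Int\We(T)$ is a diagonal if it accumulates somewhere in $\Int\We(T)$, and Bourin \cite{Bourin03} obtained a counterpart for block diagonals. In another direction, Kadison \cite{Kadison02} and Arveson \cite{Arveson07} found arithmetic obstructions for projections and for normal operators with finite spectrum. These arise when the distances from the entries to the spectrum are summable.

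M\"uller and Tomilov \cite[Theorem 1.1]{MT19} replaced Herrero's hypothesis by the divergence of a series, which they call a Blaschke-type condition, and extended the result to tuples. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
Let $\cS=(S_1,\dots,S_s)$ be a tuple of bounded selfadjoint operators on $H$. If the points $\la_k$, $k\in\NN$, lie in the interior of $\We(\cS)$ in $\RR^s$ and
\begin{equation}\label{blaschke}
\sum_{k=1}^\infty\dist\{\la_k,\RR^s\setminus\We(\cS)\}=\infty,
\end{equation}
then $(\la_k)_{k=1}^\infty\in\cD(\cS)$.
\end{theorem}

The unilateral shift shows that \eqref{blaschke} cannot in general be weakened \cite{Herrero91}. The theorem has since been used to describe diagonals of selfadjoint operators, see \cite{LW} and \cite{BJ}.

The proof in \cite{MT19} fixes a total sequence $(y_m)$ in $H$ and splits $\NN$ into infinitely many sets, on each of which the series \eqref{blaschke} diverges. The indices in the $m$th set are spent on approximating $y_m$. The induction carries, for every $m$, a logarithmic bound for the distance from $y_m$ to the span constructed so far. It also relies on the fact that interior points of $\We(\cS)$ are attained on every subspace of finite codimension, which is obtained in \cite[Section 4]{MT18} by an infinite iteration. The later paper \cite{MT21} follows the same scheme (see Section 2.3 there), and we know of no other approach to Theorem \ref{main} in the literature.

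We replace this scheme by one rule. Fix an injective Hilbert--Schmidt operator $A$, and \emph{among the vectors allowed at step $k$, take one for which $\|Au_k\|$ is at least half of the supremum}. If a unit vector $b$ were orthogonal to all the $u_k$, then a multiple of $b$ would have been available at every step. This forces $\|Au_k\|^2$ to be at least a constant times the $k$th term of \eqref{blaschke}, whereas $\sum_k\|Au_k\|^2<\infty$. Thus there are no vectors to approximate, no partition of $\NN$, no distance estimates to maintain, and no cases to distinguish. The attainment of interior points is proved directly with $s+1$ vectors, and the convexity of $\We(\cS)$ is not used. The whole proof consists of \eqref{bessel}, Lemma \ref{attain} and the first half page of Section \ref{diagonals}.

Our contribution is the selection rule and the resulting proof of completeness. The device of mixing $b$ with a vector whose value lies on the opposite side of $\la_k$ comes from \cite{MT19}. Lemma \ref{attain} is known \cite{MT18}, and simplices were used in this context by Akemann and Anderson \cite[Section 2]{AA}; see also \cite{LP}. Near-maximal selection is a standard tool. In particular, our argument is akin to Temlyakov's analysis of the weak orthogonal greedy algorithm \cite{Temlyakov}, where convergence is also forced by a divergent series.

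The same rule gives the two companion results \cite[Theorems 1.2 and 1.3]{MT19}, which extend the theorems of Stout and Bourin. Neither is needed for Theorem \ref{main}.

\begin{theorem}\label{approx}
Let $\cT\in B(H)^n$ and $(\la_k)_{k=1}^\infty\subset\We(\cT)$, and let $\al_k$ be non-zero numbers with $\sum_k|\al_k|=\infty$. Then $H$ has an orthonormal basis $(u_k)_{k=1}^\infty$ such that $\|\langle\cT u_k,u_k\rangle-\la_k\|\le|\al_k|$ for all $k$.
\end{theorem}

\begin{theorem}\label{pinching}
Let $T\in B(H)$ satisfy $\We(T)\supset\overline\DD$. For $k\in\NN$ let $C_k$ be an operator on a non-zero separable Hilbert space $L_k$. Suppose that $\|C_k\|<1$ for all $k$ and $\sum_k(1-\|C_k\|)=\infty$. Then there is an orthogonal decomposition $H=\bigoplus_{k=1}^\infty K_k$ such that the compression of $T$ to $K_k$ is unitarily equivalent to $C_k$ for all $k$.
\end{theorem}

We have made the conditions $\al_k\ne0$, $L_k\ne\{0\}$ and $\|C_k\|<1$ explicit; for the last one compare \cite[Theorem 1.1]{MT25}. None of them can be dropped. This is clear for the second. For the other two, note that an injective positive compact operator has no diagonal entry equal to $0$, and the unilateral shift has none equal to $1$.

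\section{Notation}

We write $B(H)$ for the algebra of bounded operators on $H$ and $\DD$ for the open unit disc. For a tuple $\cT=(T_1,\dots,T_n)\in B(H)^n$, not necessarily commuting, put
$$
\langle\cT x,y\rangle=(\langle T_1x,y\rangle,\dots,\langle T_nx,y\rangle).
$$
The numerical range $W(\cT)$ consists of the points $\langle\cT x,x\rangle$ with $\|x\|=1$. The essential numerical range $\We(\cT)$ consists of the limits of the convergent sequences $(\langle\cT x_k,x_k\rangle)_{k=1}^\infty$ with $(x_k)$ orthonormal. Both sets are bounded. The set $\cD(\cT)$ consists of the sequences $(\langle\cT u_k,u_k\rangle)_{k=1}^\infty$ with $(u_k)$ an orthonormal basis of $H$.

The letter $\cS$ always denotes a tuple $(S_1,\dots,S_s)$ of selfadjoint operators in $B(H)$, so its numerical ranges lie in $\RR^s$. Under the identification $\CC^n=\RR^{2n}$ we have $\langle\cT x,x\rangle=\langle\cS x,x\rangle$, where $\cS$ is formed by the real and imaginary parts of the $T_j$. Distances in $\RR^s$ refer to an arbitrary fixed norm. We denote the interior in $\RR^s$ by $\Int$, and the interior relative to an affine subspace $M$ by $\Int_M$.

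\section{Preliminaries}

Fix an orthonormal basis $(e_j)_{j=1}^\infty$ of $H$, and define $A\in B(H)$ by $Ae_j=2^{-j}e_j$. Then $A$ is injective. By Bessel's inequality, every orthonormal sequence $(u_k)_{k=1}^\infty$ satisfies
\begin{equation}\label{bessel}
\sum_{k=1}^\infty\|Au_k\|^2=\sum_{j=1}^\infty4^{-j}\sum_{k=1}^\infty|\langle u_k,e_j\rangle|^2\le1.
\end{equation}

The next lemma contains all that we need about $\We(\cS)$.

\begin{lemma}\label{attain}
Let $F\subset H$ be a finite set.
\begin{itemize}
\item[(a)] If $\la\in\We(\cS)$ and $\de>0$, then $\|\langle\cS x,x\rangle-\la\|<\de$ for some unit vector $x\perp F$.
\item[(b)] If $\la\in\Int\We(\cS)$, then $\langle\cS x,x\rangle=\la$ for some unit vector $x\perp F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $(y_m)$ be orthonormal with $\langle\cS y_m,y_m\rangle\to\la$, and let $P$ be the orthogonal projection onto $\spn F$. Since $P$ has finite rank, $Py_m\to0$. So $x=(y_m-Py_m)/\|y_m-Py_m\|$ works for large $m$.

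(b) Take a simplex with vertices $w_0,\dots,w_s\in\We(\cS)$ having $\la$ in its interior. The barycentric coordinates of $\la$ are positive and depend continuously on the vertices. Hence there is $\de>0$ such that $\la$ stays in the simplex when each vertex is moved by less than $\de$. By (a), choose successively unit vectors $x_0,\dots,x_s\perp F$ with
$$
\|\langle\cS x_i,x_i\rangle-w_i\|<\de\qquad\text{and}\qquad x_i\perp x_l,S_1x_l,\dots,S_sx_l\quad(l<i).
$$
Then $\la=\sum_ip_i\langle\cS x_i,x_i\rangle$ with $p_i\ge0$ and $\sum_ip_i=1$. The $x_i$ are orthonormal and $\langle\cS x_i,x_l\rangle=0$ for $i\ne l$, so $x=\sum_i\sqrt{p_i}\,x_i$ is as required.
\end{proof}

\section{Diagonals: the greedy choice}\label{diagonals}

\begin{proof}[Proof of Theorem \ref{main}]
Having chosen $u_1,\dots,u_{k-1}$, put
$$
E_k=\{u\in H:\ \|u\|=1,\ \ u\perp u_1,\dots,u_{k-1},\ \ \langle\cS u,u\rangle=\la_k\}.
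$$
This set is non-empty by Lemma \ref{attain}(b). Choose $u_k\in E_k$ with
\begin{equation}\label{greedy}
\|Au_k\|\ge\tfrac12\sup\{\|Au\|:u\in E_k\}.
\end{equation}
The sequence $(u_k)$ is orthonormal and $\langle\cS u_k,u_k\rangle=\la_k$, so it remains to show that it is complete.

Suppose that a unit vector $b$ is orthogonal to every $u_k$. Write $\beta=\langle\cS b,b\rangle$ and $d_k=\dist\{\la_k,\RR^s\setminus\We(\cS)\}>0$. As $\We(\cS)$ is bounded, there is $\e>0$ such that $\e\|\la_k-\beta\|<1$ and $t_k:=\e d_k\le1$ for all $k$.

Fix $k$. The point $\la_k+t_k(\la_k-\beta)$ is at distance less than $d_k$ from $\la_k$, so it lies in $\Int\We(\cS)$. By Lemma \ref{attain}(b), it equals $\langle\cS x,x\rangle$ for some unit vector
\begin{equation}\label{perp}
x\perp u_1,\dots,u_{k-1},\ b,\ S_1b,\dots,S_sb.
\end{equation}
The two vectors
\begin{equation}\label{pair}
v_\pm=\frac{\sqrt{t_k}\,b\pm x}{\sqrt{1+t_k}}
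\end{equation}
have norm one, are orthogonal to $u_1,\dots,u_{k-1}$, and satisfy
$$
\langle\cS v_\pm,v_\pm\rangle=\frac{t_k\beta+\langle\cS x,x\rangle}{1+t_k}=\la_k.
$$
Thus $v_\pm\in E_k$, and \eqref{greedy} gives
\begin{equation}\label{key}
t_k\|Ab\|^2=(1+t_k)\Bigl\|\frac{Av_++Av_-}{2}\Bigr\|^2\le8\|Au_k\|^2.
\end{equation}
Summing over $k$ and using \eqref{bessel}, we get $\e\|Ab\|^2\sum_kd_k\le8$. Since $Ab\ne0$, this contradicts \eqref{blaschke}.
\end{proof}

The version for arbitrary tuples and relative interiors \cite[Corollary 4.2]{MT19} has the same proof.

\begin{corollary}
Let $\cT\in B(H)^n$, and let $M\subset\RR^{2n}$ be the affine hull of $W(\cT)$. If $(\la_k)_{k=1}^\infty\subset\Int_M\We(\cT)$ and $\sum_k\dist\{\la_k,M\setminus\We(\cT)\}=\infty$, then $(\la_k)_{k=1}^\infty\in\cD(\cT)$.
\end{corollary}

\begin{proof}
If $M$ is a point, then any orthonormal basis will do. Otherwise pass to the tuple $\cS$ of real and imaginary parts. The space $M$ contains $W(\cS)$, $\We(\cS)$ and the points $\la_k+t_k(\la_k-\beta)$. So the proofs of Lemma \ref{attain}(b) and Theorem \ref{main} apply with $M$ in place of $\RR^s$, the simplex now having $\dim M+1$ vertices.
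\end{proof}

\section{Diagonals: approximately prescribed entries}

To treat points on the boundary of the essential numerical range, we enlarge the sets $E_k$ and keep the selection rule.

\begin{proof}[Proof of Theorem \ref{approx}]
Pass to the tuple $\cS$ of real and imaginary parts. Put $a_k=\min\{1,|\al_k|\}>0$, so that $\sum_ka_k=\infty$. Choose the $u_k$ by the rule \eqref{greedy}, where now $E_k$ consists of the unit vectors $u\perp u_1,\dots,u_{k-1}$ with $\|\langle\cS u,u\rangle-\la_k\|\le a_k$. These sets are non-empty by Lemma \ref{attain}(a).

Suppose that a unit vector $b$ is orthogonal to every $u_k$, and let $\beta=\langle\cS b,b\rangle$. Take $\e\in(0,1]$ with $\e\|\beta-\la_k\|\le1/2$ for all $k$, and put $t_k=\e a_k$. For each $k$, Lemma \ref{attain}(a) gives a unit vector $x$ satisfying \eqref{perp} and $\|\langle\cS x,x\rangle-\la_k\|<a_k/2$. The vectors \eqref{pair} belong to $E_k$, since
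$$
\|\langle\cS v_\pm,v_\pm\rangle-\la_k\|\le t_k\|\beta-\la_k\|+\|\langle\cS x,x\rangle-\la_k\|\le a_k.
$$
Hence \eqref{key} holds for all $k$, and $\e\|Ab\|^2\sum_ka_k\le8$, a contradiction.
\end{proof}

\section{Operator-valued diagonals: the greedy choice}

We now choose isometries instead of unit vectors. Their ranges may be infinite-dimensional, so, as in \cite{MT19}, we reserve a subspace for each step in advance. The next lemma combines this with the one-block case of Bourin's theorem \cite[Theorem 2.1]{Bourin03}. We include a proof by a standard dilation argument.

\begin{lemma}\label{blocks}
Let $T\in B(H)$ satisfy $\We(T)\supset\overline\DD$. There are mutually orthogonal closed subspaces $H_k\subset H$, $k\in\NN$, with the following property. For every $k$, every finite set $F\subset H$, and every operator $C$ on a separable Hilbert space $L$ with $\|C\|<1$, there is an isometry $J:L\to H$ with $JL\subset H_k\cap F^\perp$ and $J^*TJ=C$.
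\end{lemma}

\begin{proof}
Let $Z$ be a countable dense subset of $\DD$. Enumerate $\NN\times Z\times\NN$ and use Lemma \ref{attain}(b) to choose successively unit vectors $x_{k,z,i}$ with $\langle Tx_{k,z,i},x_{k,z,i}\rangle=z$, each orthogonal to $y,Ty,T^*y$ for all previously chosen $y$. Let $H_{k,z}$ be the closed span of $\{x_{k,z,i}:i\in\NN\}$, and put $H_k=\bigoplus_{z\in Z}H_{k,z}$. The compression of $T$ to $H_k$ is then $\bigoplus_{z\in Z}zI_{H_{k,z}}$.

Given $k$, $F$ and $C$, take $r$ with $\|C\|<r<1$ and put $X=C/r$. The operator
$$
N=r\begin{pmatrix}X&(I-XX^*)^{1/2}\\(I-X^*X)^{1/2}&-X^*\end{pmatrix}
$$
on $L\oplus L$ is $r$ times a unitary (the Halmos dilation \cite{Halmos}), and its upper left entry is $C$. Choose a convex polygon containing $r\overline\DD$ with vertices $z_1,\dots,z_m\in Z$, and triangulate it by diagonals. Barycentric coordinates give continuous functions $f_j\ge0$ on the polygon with $\sum_jf_j(z)=1$ and $\sum_jz_jf_j(z)=z$.

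Each space $H_{k,z_j}\cap F^\perp$ is infinite-dimensional, so it contains the range of an isometry $J_j:L\oplus L\to H$. The operator $R=\sum_jJ_jf_j(N)^{1/2}$ satisfies
$$
R^*R=\sum_jf_j(N)=I,\qquad R^*TR=\sum_jz_jf_j(N)=N.
$$
Take for $J$ the restriction of $R$ to the first copy of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinching}]
Let $H_k$ be as in Lemma \ref{blocks}, and fix unit vectors $g_k\in L_k$. Having chosen $V_1,\dots,V_{k-1}$, let $E_k$ be the set of isometries $V:L_k\to H$ such that
\begin{itemize}
\item[(i)] $V^*TV=C_k$;
\item[(ii)] $VL_k\perp V_jL_j$ for all $j<k$;
\item[(iii)] $VL_k\subset H_k+\spn G$ for some finite set $G\subset H$.
\end{itemize}
Let $F_k$ be the union of finite sets $G$ chosen as in (iii) for $V_1,\dots,V_{k-1}$. Then $H_k\cap F_k^\perp$ is orthogonal to $V_jL_j$ for all $j<k$, so $E_k\ne\emptyset$ by Lemma \ref{blocks}. Choose $V_k\in E_k$ with
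$$
\|AV_kg_k\|\ge\tfrac12\sup\{\|AVg_k\|:V\in E_k\}.
$$
It suffices to show that the mutually orthogonal subspaces $K_k=V_kL_k$ span $H$.

Suppose that a unit vector $b$ is orthogonal to all of them, and let $\beta=\langle Tb,b\rangle$. Fix $k$, let $P$ be the orthogonal projection of $L_k$ onto $\CC g_k$, and put
$$
t_k=\frac{1-\|C_k\|}{2+\|T\|},\qquad D=(I-t_kP)^{1/2},\qquad C=D^{-1}(C_k-t_k\beta P)D^{-1}.
$$
Then
$$
\|C\|\le\frac{\|C_k\|+t_k\|T\|}{1-t_k}=\frac{1-2t_k}{1-t_k}<1.
$$
By Lemma \ref{blocks}, $C=J^*TJ$ for an isometry $J:L_k\to H$ whose range lies in $H_k$ and is orthogonal to $F_k\cup\{b,Tb,T^*b\}$. Define
$$
V_\pm h=\sqrt{t_k}\,\langle h,g_k\rangle b\pm JDh,\qquad h\in L_k.
$$
These operators satisfy (ii) and (iii), and
$$
V_\pm^*V_\pm=t_kP+D^2=I,\qquad V_\pm^*TV_\pm=t_k\beta P+DCD=C_k.
$$
So $V_\pm\in E_k$. Since $V_+g_k+V_-g_k=2\sqrt{t_k}\,b$, the choice of $V_k$ gives
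$$
t_k\|Ab\|^2\le4\|AV_kg_k\|^2.
$$
The vectors $V_kg_k$ are orthonormal, so \eqref{bessel} yields $\sum_kt_k<\infty$. This contradicts the assumption $\sum_k(1-\|C_k\|)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} C. A. Akemann, J. Anderson, \emph{Locally minimal projections,} arXiv:math/0008001.

\bibitem{Arveson07} W. Arveson, \emph{Diagonals of normal operators with finite spectrum,} Proc. Natl. Acad. Sci. USA \textbf{104} (2007), 1152--1158.

\bibitem{Bourin03} J.-C. Bourin, \emph{Compressions and pinchings,} J. Operator Theory \textbf{50} (2003), 211--220.

\bibitem{BJ} M. Bownik, J. Jasper, \emph{Diagonals of self-adjoint operators II: non-compact operators,} arXiv:2304.14468.

\bibitem{Fan84} P. Fan, \emph{On the diagonal of an operator,} Trans. Amer. Math. Soc. \textbf{283} (1984), 239--251.

\bibitem{Halmos} P. R. Halmos, \emph{Normal dilations and extensions of operators,} Summa Brasil. Math. \textbf{2} (1950), 125--134.

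\bibitem{Herrero91} D. Herrero, \emph{The diagonal entries of a Hilbert space operator,} Rocky Mountain J. Math. \textbf{21} (1991), 857--864.

\bibitem{Kadison02} R. V. Kadison, \emph{The Pythagorean Theorem II: the infinite discrete case,} Proc. Natl. Acad. Sci. USA \textbf{99} (2002), 5217--5222.

\bibitem{LP} C.-K. Li, Y.-T. Poon, \emph{Generalized numerical ranges and quantum error correction,} J. Operator Theory \textbf{66} (2011), 335--351.

\bibitem{LW} J. Loreaux, G. Weiss, \emph{On diagonals of operators: selfadjoint, normal and other classes,} arXiv:1905.09987.

\bibitem{MT18} V. M\"uller, Yu. Tomilov, \emph{Circles in the spectrum and the geometry of orbits: a numerical ranges approach,} J. Funct. Anal. \textbf{274} (2018), 433--460.

\bibitem{MT19} V. M\"uller, Yu. Tomilov, \emph{Diagonals of operators and Blaschke's enigma,} Trans. Amer. Math. Soc. \textbf{372} (2019), 3565--3595; arXiv:1805.08188.

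\bibitem{MT21} V. M\"uller, Yu. Tomilov, \emph{On interplay between operators, bases, and matrices,} arXiv:2010.09126.

\bibitem{MT25} V. M\"uller, Yu. Tomilov, \emph{On regularity of compressions and diagonals of operator functions,} arXiv:2512.15467.

\bibitem{Stout81} Q. Stout, \emph{Schur products of operators and the essential numerical range,} Trans. Amer. Math. Soc. \textbf{264} (1981), 39--47.

\bibitem{Temlyakov} V. N. Temlyakov, \emph{Weak greedy algorithms,} Adv. Comput. Math. \textbf{12} (2000), 213--227.

\end{thebibliography}
\end{document}
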